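# Elliptic spin $q$-Whittaker functions and biorthogonality for the type I elliptic beta integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the inhomogeneous spin $q$-Whittaker polynomials to elliptic functions with a fully factorized branching rule. We prove a skew Cauchy identity, a dual Cauchy identity, an interpolation theorem and an integral representation. The Cauchy identity is a multivariate Frenkel–Turaev sum; the known ones are multivariate $q$-Gauss sums. The functions in $n$ variables have a hidden $S_{n+1}$ symmetry. They yield explicit biorthogonal bases for the type I elliptic beta integrals of types $A_n$ and $C_n$. The Cauchy identities of Borodin–Wheeler and Korotkikh and the orthogonality theorem of Mucciconi are limits of these results.

## 1. Known results and what is new

The inhomogeneous spin $q$-Whittaker polynomials are defined by

$$\mathbb F_{\lambda/\mu}(x|a,b)=\mathbf 1_{\lambda\succ\mu}\,x^{|\lambda|-|\mu|}\prod_{r\ge1}\frac{(a_r/x;q)_{\lambda_r-\mu_r}(b_rx;q)_{\mu_r-\lambda_{r+1}}(q;q)_{\lambda_r-\lambda_{r+1}}}{(q;q)_{\lambda_r-\mu_r}(q;q)_{\mu_r-\lambda_{r+1}}(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}}$$

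and a branching rule in which each new variable shifts $(a_1,a_2,\dots)$ to $(a_2,a_3,\dots)$.

Borodin and Wheeler [BW] introduced the case $a_r=b_r=-s$. They proved symmetry, skew and dual Cauchy identities, and an integral formula. After work of Mucciconi and Petrov [MP], Borodin and Korotkikh [BK] introduced general $a,b$. The strongest results that I know of are the following.

* Korotkikh [K] proved an interpolation characterization and, with $\psi_\lambda(a,b)=\prod_r(a_rb_r;q)_{\lambda_r-\lambda_{r+1}}/(q;q)_{\lambda_r-\lambda_{r+1}}$, the identity
$$\sum_\lambda\psi_\lambda\,\mathbb F_\lambda(x|a,b)\,\mathbb F_\lambda(y|b,a)=\prod_{i=1}^n\prod_{j=1}^m\frac{(x_ib_j;q)_\infty(a_iy_j;q)_\infty}{(x_iy_j;q)_\infty(a_ib_j;q)_\infty}.\tag{1}$$
* Mucciconi [M] proved orthogonality on the torus.
* Gavrilova and Korotkikh [GK] proved Littlewood identities, which we do not treat.

At the elliptic level, the analogues of spin Hall–Littlewood functions are the weight functions of [TV, FTV], studied as symmetric functions in [B] and fused in [A]. Biorthogonal functions are known for the one-variable elliptic beta integral [S], for the type II integral [R1, R2], and for a discrete $A_n$ measure [Ro]. I know of no earlier elliptic version of (1), and of no earlier biorthogonal basis for the type I integrals in rank $n\ge2$.

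Theorems 1–4 below supply both. The new functions depend on a nome $p$ and two further parameters $a_0,b_0$. As usual for elliptic series, our sums terminate. Section 8 shows that they nevertheless imply the non-terminating identities of [BW] and [K].

## 2. Definitions and results

Let $0<|p|,|q|<1$, and put

$$\theta(z)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad \Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.$$

Then $\theta(pz)=\theta(1/z)=-\theta(z)/z$ and $\Gamma(qz)=\theta(z)\Gamma(z)$. For $k\in\mathbb Z$ let $(z)_k=\Gamma(zq^k)/\Gamma(z)$.

We also use $[z]=z^{-1/2}\theta(z)$, which satisfies $[1/z]=-[z]$. Square roots of $q$ and of the independent parameters and variables are fixed once and extended multiplicatively. For $k\ge0$ put

$$[z]_k=[z][zq]\cdots[zq^{k-1}],\qquad [z]_{-k}=(-1)^k/[q/z]_k,$$

and write $[z,w,\dots]_k=[z]_k[w]_k\cdots$. Parameters are generic, subject to the stated relations. In particular, $q^k\notin p^{\mathbb Z}$ for $k\neq0$.

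A **site** is a pair $(u,m)$ with *base* $u\in\mathbb C^*$ and *label* $m\in\mathbb Z_{\ge0}$. Define

$$S(u,m)=\frac{[uq^{2m}]}{[u]},\qquad B(u,m;v,r)=\frac{[u/v]_{m-r}\,[u]_{m+r}}{[q]_{m-r}\,[qv]_{m+r}}\quad(m\ge r),$$

and $B=0$ for $m<r$. This is the elliptic form of Bressoud's matrix [Br, W].

Let $a=(a_0,a_1,\dots)$ and $b=(b_0,b_1,\dots)$. For $x=(x_1,\dots,x_n)$ put

$$x_0=\frac{a_0a_1\cdots a_n}{x_1\cdots x_n},\qquad a^x=(x_0,a_{n+1},a_{n+2},\dots).$$

For $y=(y_1,\dots,y_m)$, define $y_0$ and $b^y$ from $b$ in the same way. Set

$$\alpha_r=\alpha_r(a,b)=\prod_{i=0}^{r-1}\frac1{a_ib_i},\qquad \Delta_\lambda(a,b)=\prod_{r\ge1}\frac{S(\alpha_r,\lambda_r)}{B(\alpha_r,\lambda_r;\alpha_{r+1},\lambda_{r+1})}.$$

**Definition.** For one variable $x$, put $\alpha_r'=\alpha_r(a^x,b)=\alpha_rx/a_r$ and

$$E_{\lambda/\mu}(x|a,b)=\frac{[x/a_0]_{\lambda_1}[q/(a_1b_0)]_{\mu_1}}{[q/(xb_0)]_{\lambda_1}[x/a_0]_{\mu_1}}\prod_{r\ge1}B(\alpha_r,\lambda_r;\alpha'_r,\mu_r)\,B(\alpha'_r,\mu_r;\alpha_{r+1},\lambda_{r+1}).\tag2$$

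This vanishes unless $\lambda\succ\mu$. For several variables, define

$$E_{\lambda/\mu}(x_1,\dots,x_n|a,b)=\sum_\nu E_{\lambda/\nu}(x_1|a,b)\,\Delta_\nu(a^{x_1},b)\,E_{\nu/\mu}(x_2,\dots,x_n|a^{x_1},b).\tag3$$

We call these the **elliptic spin $q$-Whittaker functions** and write $E_\lambda=E_{\lambda/\varnothing}$.

**Theorem 1 (skew Cauchy identity).** *Let $x_1,\dots,x_n$ be free variables, and let $y_j=b_jq^{d_j}$ with $d_j\in\mathbb Z_{\ge0}$ for $1\le j\le m$. For all partitions $\mu,\nu$,*

$$\sum_\lambda\Delta_\lambda(a,b)E_{\lambda/\mu}(x|a,b)E_{\lambda/\nu}(y|b,a)=\Pi(x,y)\sum_\kappa\Delta_\kappa(a^x,b^y)E_{\nu/\kappa}(x|a,b^y)E_{\mu/\kappa}(y|b,a^x).$$

*Both sums are finite, and*

$$\Pi(x,y)=\prod_{i=0}^n\prod_{j=0}^m\frac{\Gamma(x_iy_j)\,\Gamma(a_ib_j)}{\Gamma(x_ib_j)\,\Gamma(a_iy_j)}.$$

*For $\mu=\nu=\varnothing$ the right side is $\Pi(x,y)$.*

The case $n=m=1$, $\mu=\nu=\varnothing$ is the Frenkel–Turaev ${}_{10}V_9$ sum.

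Now fix $n\ge1$, and let $\mathcal P_n$ be the set of partitions with at most $n$ parts. For $\nu\in\mathcal P_n$ put

$$k_0(\nu)=-\nu_1,\qquad k_r(\nu)=\nu_r-\nu_{r+1}\quad(1\le r\le n),$$

so that $\sum_r k_r(\nu)=0$. Define the point $a\langle\nu\rangle=(a_rq^{k_r(\nu)})_{r=0}^n$, and similarly $b\langle\nu\rangle$. Put

$$G_\nu(x|a,b)=\Pi(x,b\langle\nu\rangle)=\prod_{i,j=0}^n\frac{(x_ib_j)_{k_j(\nu)}}{(a_ib_j)_{k_j(\nu)}},\qquad U_{\nu\lambda}=E_\lambda(b\langle\nu\rangle|b,a).$$

Let $\mathcal A_N$ be the space of meromorphic functions $f(x_0,\dots,x_n)$ on $\{x_0\cdots x_n=a_0\cdots a_n\}$ such that:

* $f$ is symmetric in all $n+1$ variables;
* $f$ is invariant under $(x_i,x_j)\mapsto(px_i,x_j/p)$;
* $f\cdot\prod_{i=0}^n(q^{-N}b_0x_i)_N$ is holomorphic.

**Theorem 2 (symmetry and interpolation).**

1. *$E_{\lambda/\mu}(x|a,b)$ is symmetric in $x_1,\dots,x_n$.*
2. *$E_\lambda(x|a,b)$ is symmetric in $x_0,x_1,\dots,x_n$. The $E_\lambda$ with $\lambda\subseteq(N^n)$ form a basis of $\mathcal A_N$.*
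3. *$E_\lambda(a\langle\mu\rangle|a,b)=0$ unless $\lambda\subseteq\mu$. Up to a scalar, $E_\lambda$ is the only element of $\operatorname{span}\{G_\nu:\nu\subseteq\lambda\}$ that vanishes at $a\langle\mu\rangle$ for all $\mu\subsetneq\lambda$.*

Next fix $N$, and put $\hat b_0=q^{-N}b_0$ and $\hat b_s=b_s$ for $s\ge1$. For $\lambda\subseteq(N^n)$ and $1\le j\le N$ let

$$r_j=\lambda'_j,\qquad \eta_j=q^{N+1-2j}\,a_0\cdots a_{r_j}\,\hat b_0\cdots\hat b_{r_j-1}.$$

In our normalization, the elliptic weight function of [TV, FTV] is

$$W_\lambda(u)=\sum_{\sigma\in S_N}\sigma\Bigg\{\prod_{j<k}\frac{\theta(qu_k/u_j)}{\theta(u_k/u_j)}\prod_{j=1}^N\bigg(\theta(\eta_ju_j)\prod_{0\le s<r_j}\theta(u_j/\hat b_s)\prod_{r_j<s\le n}\theta(a_su_j)\bigg)\Bigg\}.$$

Let $u\langle\nu\rangle$ be the $N$-tuple made of the strings $\hat b_s,q\hat b_s,q^2\hat b_s,\dots$ for $0\le s\le n$. The string has length $N-\nu_1$ for $s=0$ and length $k_s(\nu)$ for $s\ge1$.

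**Theorem 3 (dual Cauchy identity).**

$$\prod_{i=0}^n\frac{\prod_{j=1}^N\theta(x_iu_j)}{(q^{-N}b_0x_i)_N}=\sum_{\lambda\subseteq(N^n)}c_\lambda\,\Delta_\lambda(a,b)E_\lambda(x|a,b)\,W_\lambda(u),\qquad c_\lambda=\frac{U_{\lambda\lambda}\prod_{i,j=0}^n(a_ib_j)_{k_j(\lambda)}}{W_\lambda(u\langle\lambda\rangle)}.$$

*The sums defining $U_{\lambda\lambda}$ and $W_\lambda(u\langle\lambda\rangle)$ each have exactly one nonzero term, so $c_\lambda$ is a product.*

For the last theorem take two more parameters $a_*,b_*$ with $a_*b_*\prod_{r=0}^na_rb_r=pq$. Assume that all $2n+4$ parameters have modulus less than $1$, and that $|a_0|,|b_0|<|q|^N$. These inequalities can be met when $|p|<|q|^{2N-1}$. They serve only to allow integration over the torus; elsewhere the integrals are understood by meromorphic continuation.

We treat two cases together.

* In **type $A_n$**, $\zeta$ runs over $z_0,\dots,z_n$, where $z_0\cdots z_n=1$.
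* In **type $C_n$**, $\zeta$ runs over $z_1^{\pm1},\dots,z_n^{\pm1}$.

Let $\langle f\rangle_{a,b}$ be the integral of $f$ over the torus $|z_i|=1$ with the weight

$$\prod_{r\in\{0,\dots,n,*\}}\prod_\zeta\Gamma(b_r\zeta)\,\Gamma(a_r/\zeta)\Big/\prod_{\text{roots }\beta}\Gamma(z^\beta),\tag4$$

normalized by $\langle1\rangle_{a,b}=1$. The matrix $U$ is triangular and invertible (Lemma 7), so we may define

$$g_\nu(z)=\prod_{r=0}^n\prod_\zeta(b_r\zeta)_{k_r(\nu)},\qquad R_\lambda(z)=\sum_{\nu\subseteq\lambda}(U^{-1})_{\lambda\nu}\,\frac{g_\nu(z)}{\langle g_\nu\rangle_{a,b}}.$$

Here $\langle g_\nu\rangle_{a,b}$ is an explicit product, by (10) below. Define $\tilde g_\nu,\tilde U,\tilde R_\lambda$ by interchanging $a\leftrightarrow b$ and inverting $z$.

**Theorem 4 (biorthogonality).** *Let $\lambda,\mu\subseteq(N^n)$. The following hold in both types.*

1. *$\langle R_\lambda\tilde R_\mu\rangle_{a,b}=\delta_{\lambda\mu}\,\Delta_\lambda(a,b)$.*
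2. *The $R_\lambda$ form a basis of the space of Weyl-invariant $p$-elliptic functions $f$ for which $f\cdot\prod_\zeta(q^{-N}b_0\zeta)_N$ is holomorphic.*
3. *If $|x_0|,\dots,|x_n|<1$, then $\Delta_\lambda(a,b)E_\lambda(x|a,b)=\langle R_\lambda\rangle_{x,b}$. Here $x_0,\dots,x_n$ replace $a_0,\dots,a_n$ in the weight only.*
4. *Let $a^\sharp$ be $a$ with $a_n$ replaced by $(a_0\cdots a_{n-1}b_0\cdots b_n)^{-1}$. Then the coefficients of $R_\lambda$ are*
$$(U^{-1})_{\lambda\nu}=\lim_{x\to1/b\langle\nu\rangle}\frac{\Delta_\lambda(a^\sharp,b)\,E_\lambda(x|a^\sharp,b)}{G_\nu(x|a^\sharp,b)}.$$

## 3. Two local identities

Put

$$V(w;c_1,\dots,c_7)=\sum_{t\ge0}\frac{[wq^{2t}]}{[w]}\,\frac{[w,c_1,\dots,c_7]_t}{[q,wq/c_1,\dots,wq/c_7]_t}.$$

We use the elliptic Bailey transformation of Frenkel and Turaev [FT], [GR, Ch. 11]. If $c_1\cdots c_7=w^3q^2$, $c_7=q^{-m}$ and $w'=w^2q/(c_1c_2c_3)$, then

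$$V(w;c_1,\dots,c_7)=\frac{[wq,\frac{wq}{c_4c_5},\frac{w'q}{c_4},\frac{w'q}{c_5}]_m}{[\frac{wq}{c_4},\frac{wq}{c_5},\frac{w'q}{c_4c_5},w'q]_m}\;V\Big(w';\frac{wq}{c_2c_3},\frac{wq}{c_1c_3},\frac{wq}{c_1c_2},c_4,\dots,c_7\Big).\tag5$$

The definition of $B$ gives, for any integer $t$ that keeps the labels nonnegative and ordered,

$$\frac{B(u,m+t;v,r)}{B(u,m;v,r)}=\frac{[q^{m-r}u/v,\;uq^{m+r}]_t}{[q^{1+m-r},\;vq^{1+m+r}]_t},\qquad \frac{B(u,m;v,r+t)}{B(u,m;v,r)}=\frac{[q^{r-m},\;uq^{m+r}]_t}{[q^{1+r-m}v/u,\;vq^{1+m+r}]_t}.\tag6$$

Fix sites $M=(\beta,i)$ and $M'=(\gamma,j)$. For sites $X,Y$ put

$$Q(X,Y)=\frac{B(X;M)B(X;M')B(M;Y)B(M';Y)}{B(X;Y)}$$

if $X$ has label at least $\max(i,j)$ and $Y$ has label at most $\min(i,j)$. Otherwise put $Q(X,Y)=0$.

The next lemma replaces the Yang–Baxter equation. Reading elliptic hypergeometric identities as local moves in a lattice model goes back to [FT, BS].

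**Lemma 5.** *Let $K=(A,k)$ and $L=(Z,l)$ be sites, and suppose $AZ=\alpha\delta=\beta\gamma$. Then*

$$\sum_XS(X)B(K;X)Q(X,L)=\sum_YS(Y)Q(K,Y)B(Y;L),$$

*where $X$ runs over the sites with base $\alpha$ and $Y$ over the sites with base $\delta$.*

*Proof.* By symmetry assume $i\ge j$. Both sides vanish unless $k\ge i$ and $j\ge l$, so assume these too. Let $T$ and $T'$ be the terms of the two sums at $X_0=(\alpha,i)$ and $Y_0=(\delta,j)$. Put

$$e=\frac\alpha\beta=\frac\gamma\delta,\qquad f=q^{i-j}\frac\alpha\gamma=q^{i-j}\frac\beta\delta,\qquad\rho=\frac\alpha Z=\frac A\delta.$$

Give $X$ the label $i+t$ and $Y$ the label $j-t$. By (6), the two sides are

$$T\cdot V(\alpha q^{2i};\ \alpha q^{i+j},\ q^{1+i-l},\ Zq^{1+i+l},\ e,\ f,\ Aq^{k+i},\ q^{i-k}),$$

$$T'\cdot V(q^{-2j}/\delta;\ q^{-i-j}/\delta,\ q^{1+k-j},\ q^{1-k-j}/A,\ e,\ f,\ q^{-j-l}/Z,\ q^{l-j}).$$

Both series satisfy the hypotheses of (5). Applied with the parameters in the order shown, (5) turns both into the same series

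$$V(\rho q^{i-j-1};\ \rho/q,\ e,\ f,\ Aq^{k+i},\ q^{i-k},\ q^{-j-l}/Z,\ q^{l-j}).$$

No denominator vanishes, because the only pure powers of $q$ among the denominator parameters are $q$ and $q^{1+i-j}$. The respective prefactors are

$$P=\frac{[\alpha q^{2i+1},\,\delta q^{i+j+1},\,Aq^{i-j}/\gamma,\,A/\beta]_{k-i}}{[\beta q^{2i+1},\,\gamma q^{i+j+1},\,A/\alpha,\,\rho q^{i-j}]_{k-i}},\qquad P'=\frac{[q^{1-2j}/\delta,\,q^{1-i-j}/\alpha,\,\beta q^{i-j}/Z,\,\gamma/Z]_{j-l}}{[q^{1-2j}/\gamma,\,q^{1-i-j}/\beta,\,\delta/Z,\,\rho q^{i-j}]_{j-l}}.$$

It remains to show that $TP=T'P'$. Up to a factor independent of $k$ and $l$, we have $T'/T=\Phi(k)/\Psi(l)$, where

$$\Phi(k)=\frac{B(K;M)B(K;M')}{B(K;X_0)B(K;Y_0)},\qquad\Psi(l)=\frac{B(M;L)B(M';L)}{B(X_0;L)B(Y_0;L)}.$$

By (6), $\Phi(k)/\Phi(i)=P$ and $\Psi(l)/\Psi(j)=P'$. Hence $T'P'/(TP)$ is independent of $k$ and $l$, and we may take $k=i$, $l=j$. In that case

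$$S(X_0)B(K;X_0)B(X_0;M)=B(K;M),\qquad S(Y_0)B(M';Y_0)B(Y_0;L)=B(M';L).$$

So the claim reduces to

$$\frac{B(X_0;M')B(M;L)}{B(X_0;L)}=\frac{B(K;M')B(M;Y_0)}{B(K;Y_0)}.$$

Since $\alpha/\gamma=\beta/\delta$ and $\beta/Z=A/\gamma$, both sides equal
$$\frac{[\alpha/\gamma,\,\beta/Z]_{i-j}\,[\beta]_{i+j}}{[q,\,\rho]_{i-j}\,[q\gamma]_{i+j}}.\qquad\blacksquare$$

**Lemma 6.** *In Lemma 5, suppose that $\gamma=\alpha q^d$ with $d\in\mathbb Z_{\ge0}$, so that $\delta=\beta q^d$. For a free parameter $c$ put*

$$D(u,m)=\frac{[c,\,A/c]_m}{[qu/c,\,quc/A]_m},\qquad C=\frac{[A/\gamma,\,A/(c\delta),\,q\alpha,\,q\beta/c]_d}{[A/(c\gamma),\,A/\delta,\,q\alpha/c,\,q\beta]_d}.$$

*Then*

$$\sum_XS(X)D(X)Q(X,L)=C\,D(M)D(M')\sum_Y\frac{S(Y)B(M;Y)B(M';Y)}{D(Y)}\,B(Y;L).$$

*Proof.* The factor $B(X;M')$ vanishes when the label of $X$ exceeds $j+d$. Thus both sums have finite ranges independent of $c$. The functions $D$ and $C$ contain no $\sqrt c$ and are invariant under $c\mapsto pc$, so both sides are elliptic in $c$. It therefore suffices to check the infinitely many points $c=q^{-k}$ with $k\ge\max(i,j+d)$.

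At such a point, (6) gives $B(K;u,m)=B(K;u,0)D(u,m)$. Lemma 5 then gives the stated identity with the constant

$$\frac{B(K;\beta,0)B(K;\gamma,0)}{B(K;\alpha,0)B(K;\delta,0)}=\frac{[A/\beta,\,A/\gamma,\,q\alpha,\,q\delta]_k}{[A/\alpha,\,A/\delta,\,q\beta,\,q\gamma]_k}.$$

Four uses of $[z]_k/[zq^d]_k=[z]_d/[zq^k]_d$ show that this equals $C$. ∎

## 4. Proof of Theorem 1

The argument is of the "train" type used in [BW, K].

First let $n=m=1$ and $y=b_1q^d$. For $r\ge1$ consider the sites

$$X_r=(\alpha_r,\lambda_r),\quad M_r=(\alpha_rx/a_r,\mu_r),\quad M'_r=(\alpha_ry/b_r,\nu_r),\quad Y_r=(\alpha_{r+1}xy,\kappa_r).$$

Their bases are $\alpha_r(a,b)$, $\alpha_r(a^x,b)$, $\alpha_r(a,b^y)$ and $\alpha_r(a^x,b^y)$. Let $Q_r$ be the function $Q$ formed with $M_r$ and $M'_r$.

In Lemma 6 take $A=\alpha_1xy$ and $c=x/a_0$. The numerator parameters of $D$ are then $x/a_0$ and $y/b_0$. Its denominator parameters are:

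| Site | Denominator parameters of $D$ |
|---|---|
| $X_1$ | $q/(xb_0),\ q/(a_0y)$ |
| $M_1$ | $q/(a_1b_0),\ q/(x_0y)$ |
| $M'_1$ | $q/(xy_0),\ q/(a_0b_1)$ |
| $Y_1$ | $q/(a_1y_0),\ q/(x_0b_1)$ |

Put
$$\omega=\frac{[q/(a_1b_0)]_{\mu_1}[q/(a_0b_1)]_{\nu_1}}{[x/a_0]_{\mu_1}[y/b_0]_{\nu_1}}.$$
By (2) and the table, the left and right summands of Theorem 1 are, respectively,

$$\omega\,D(X_1)\prod_{r\ge1}S(X_r)Q_r(X_r,X_{r+1}),\tag7$$

$$\omega\,D(M_1)D(M'_1)\,\frac{S(Y_1)B(M_1;Y_1)B(M'_1;Y_1)}{D(Y_1)}\prod_{r\ge2}S(Y_r)Q_r(Y_{r-1},Y_r).\tag8$$

The factors themselves enforce interlacing, so the labels may be summed independently. Choose $R$ with $\mu_R=\nu_R=0$. Then $\lambda_{R+1}=\kappa_R=0$ in every nonzero term.

Sum (7) over $\lambda_1$ using Lemma 6. This introduces the constant $C$, a sum over $\kappa_1$, and a factor $B(Y_1;X_2)$.

Next, for $r=2,\dots,R$ in turn, sum over $\lambda_r$ using Lemma 5 with $K=Y_{r-1}$ and $L=X_{r+1}$. Its hypothesis holds because the three products of bases all equal $\alpha_r\alpha_{r+1}xy$. Step $r$ absorbs $B(Y_{r-1};X_r)$ and produces $B(Y_r;X_{r+1})$. The last such factor is $1$.

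We obtain $C$ times the sum of (8), where

$$C=\frac{[xb_1,\ x_0b_1,\ q/(a_0b_0),\ q/(a_1b_0)]_d}{[a_0b_1,\ a_1b_1,\ q/(xb_0),\ q/(x_0b_0)]_d}=\prod_{i=0}^1\frac{(x_ib_1)_d\,(x_ib_0)_{-d}}{(a_ib_1)_d\,(a_ib_0)_{-d}}=\Pi(x,y).$$

Brackets may be replaced by parentheses here because $x_0x_1=a_0a_1$. This proves the case $n=m=1$.

For general $n$ and $m$, note that $E_{\lambda/\nu}(y|b,a)=0$ unless $\lambda_1\le\nu_1+\sum_jd_j$ and $\ell(\lambda)\le\ell(\nu)+m$. So all sums are finite. Regard $E$ as a matrix with entries $E_{\lambda/\mu}$, and $\Delta$ as a diagonal matrix. The theorem then reads

$$E(x|a,b)^{\mathsf T}\,\Delta(a,b)\,E(y|b,a)=\Pi(x,y)\,E(y|b,a^x)\,\Delta(a^x,b^y)\,E(x|a,b^y)^{\mathsf T}.$$

If $x=(x',x'')$, then $(a^{x'})^{x''}=a^x$, and (3) gives
$$E(x|a,b)=E(x'|a,b)\,\Delta(a^{x'},b)\,E(x''|a^{x'},b).$$
Apply the identity for $x'$, and then the identity for $x''$ with $a^{x'}$ in place of $a$. The two kernels multiply to $\Pi(x,y)$, because the factors containing $x'_0$ cancel. This gives the identity for $x$. The same argument splits $y$, and induction completes the proof. ∎

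## 5. Proof of Theorem 2

The following lemma is the elliptic form of Korotkikh's vanishing property [K].

**Lemma 7.** *For $\lambda,\mu\in\mathcal P_n$, we have $E_\lambda(a\langle\mu\rangle|a,b)=0$ unless $\lambda\subseteq\mu$. For $\lambda=\mu$, the defining sum has exactly one nonzero term.*

*Proof.* By (3), $E_\lambda$ is a sum over chains $\lambda=\lambda^0\succ\lambda^1\succ\dots\succ\lambda^n=\varnothing$. Step $j$ contains the factor $[a_j/x_j]_{\lambda_1^{j-1}-\lambda_1^j}$, and $a_j/x_j=q^{-k_j(\mu)}$. Apart from the $[q]_t$, every other factor has an argument depending on the generic parameters, so it is finite and nonzero.

Thus a term is nonzero exactly when $\lambda_1^{j-1}-\lambda_1^j\le k_j(\mu)$ for all $j$. For such a term, interlacing gives

$$\lambda_j\le\lambda^1_{j-1}\le\dots\le\lambda_1^{j-1}\le k_j(\mu)+\dots+k_n(\mu)=\mu_j.$$

Hence $\lambda\subseteq\mu$. If $\lambda=\mu$, these inequalities force $\lambda^j_r=\lambda_{r+j}$, and that chain does give a nonzero term. ∎

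Interchanging $a$ and $b$ shows that $U$ is triangular for inclusion and invertible. Theorem 1 with $m=n$ and both lower partitions empty gives

$$G_\nu(x|a,b)=\sum_{\lambda\subseteq\nu}U_{\nu\lambda}\,\Delta_\lambda(a,b)\,E_\lambda(x|a,b).\tag9$$

Since $\Delta_\lambda\ne0$, the sets $\{G_\nu\}_{\nu\subseteq\lambda}$ and $\{E_\nu\}_{\nu\subseteq\lambda}$ have the same span. Together with Lemma 7, this proves part 3.

The function $G_\nu$ is symmetric in $x_0,\dots,x_n$. Since $\sum_jk_j(\nu)=0$, the substitution $x_i\mapsto px_i$ multiplies it by a constant independent of $i$. So $G_\nu\in\mathcal A_N$ when $\nu_1\le N$. Therefore the $E_\lambda$ with $\lambda\subseteq(N^n)$ lie in $\mathcal A_N$, and by Lemma 7 they are linearly independent.

By Abel's theorem, the unordered $(n+1)$-tuples in $\mathbb C^*/p^{\mathbb Z}$ with a fixed product form a projective space $\mathbb P^n$. The tuples containing a given point form a hyperplane. So $\mathcal A_N$ is the space of rational functions on $\mathbb P^n$ with at most simple poles along $N$ given hyperplanes. Its dimension is $\binom{N+n}n$, which is the number of $\lambda\subseteq(N^n)$. This proves part 2.

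For part 1, take $\nu=\varnothing$ and $m\ge n+\ell(\mu)$ in Theorem 1:

$$\sum_\lambda\Delta_\lambda(a,b)\,E_{\lambda/\mu}(x|a,b)\,E_\lambda(y|b,a)=\Pi(x,y)\,E_\mu(y|b,a^x).$$

The right side is symmetric in $x_1,\dots,x_n$. Let $y$ run over the points $b\langle\kappa\rangle$ with $\kappa\in\mathcal P_m$, and invert the triangular matrix $E_\lambda(b\langle\kappa\rangle|b,a)$. ∎

## 6. Proof of Theorem 3

We expand a dual Cauchy kernel, as in [IN], and use the triangularity of weight functions, as in [TV].

Let $\Theta$ be the space of symmetric holomorphic functions on $(\mathbb C^*)^N$ that are multiplied by $(-u_j)^{-n-1}(a_0\cdots a_n)^{-1}$ under $u_j\mapsto pu_j$. It is the $N$th symmetric power of a space of dimension $n+1$, so $\dim\Theta=\binom{N+n}n$.

By the choice of $\eta_j$, each term of $W_\lambda$ has this multiplier. The simple poles at $u_j=u_k$ cancel on symmetrization. Hence $W_\lambda\in\Theta$.

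As a function of $x$, the left side of Theorem 3 lies in $\mathcal A_N$. Write it as $\sum_\lambda\Delta_\lambda E_\lambda(x)H_\lambda(u)$. Evaluating at the points $x=a\langle\kappa\rangle$ and using Lemma 7 shows that $H_\lambda\in\Theta$.

Let $v\langle\mu\rangle$ be the $N$-tuple made of the strings $a_s^{-1},q^{-1}a_s^{-1},\dots$ of lengths $k_s(\mu)$ for $1\le s\le n$, together with $N-\mu_1$ generic entries.

**(i) Values of $H_\lambda$ at $u\langle\nu\rangle$.** At this point the left side equals $G_\nu(x)\prod_{i,j}(a_ib_j)_{k_j(\nu)}$. By (9),
$$H_\lambda(u\langle\nu\rangle)=U_{\nu\lambda}\prod_{i,j}(a_ib_j)_{k_j(\nu)}.$$
This vanishes unless $\lambda\subseteq\nu$ and is nonzero for $\lambda=\nu$. In particular, the $H_\lambda$ form a basis of $\Theta$.

**(ii) Values of $H_\lambda$ at $v\langle\mu\rangle$.** If $\kappa\not\supseteq\mu$, then $k_s(\kappa)<k_s(\mu)$ for some $s\ge1$. So at $u=v\langle\mu\rangle$ the left side vanishes at $x=a\langle\kappa\rangle$. It is nonzero at $x=a\langle\mu\rangle$. By Lemma 7, $H_\lambda(v\langle\mu\rangle)$ vanishes unless $\lambda\supseteq\mu$ and is nonzero for $\lambda=\mu$.

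**(iii) $W_\lambda$ has the same vanishing.** If both $z$ and $qz$ occur among the arguments, a nonzero term of $W_\lambda$ must place $qz$ in a later position than $z$. Recall that $r_j$ weakly decreases with the position $j$.

At $u\langle\nu\rangle$, the entry $\hat b_s$ must occupy a position with $r_j\le s$. Hence so must its whole string. Exactly $\lambda_s$ positions have $r_j\ge s$, so $\lambda_s\le\nu_s$ for all $s$. If $\lambda=\nu$, exactly one ordering survives, and its term is nonzero.

At $v\langle\mu\rangle$, the entry $a_s^{-1}$ must occupy a position with $r_j\ge s$, and so must its whole string. Hence $\lambda_s\ge\mu_s$ for all $s$.

Now write $W_\lambda=\sum_\nu w_\nu H_\nu$. If $\nu$ is minimal with $w_\nu\ne0$, then (i) gives $W_\lambda(u\langle\nu\rangle)\neq0$, so $\nu\supseteq\lambda$. If $\nu$ is maximal with $w_\nu\ne0$, then (ii) gives $W_\lambda(v\langle\nu\rangle)\ne0$, so $\nu\subseteq\lambda$. Thus $W_\lambda$ is a multiple of $H_\lambda$. Evaluation at $u\langle\lambda\rangle$ gives $H_\lambda=c_\lambda W_\lambda$. ∎

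## 7. Proof of Theorem 4

The idea is that (9) is the Gauss decomposition of a Gram matrix. For $N=1$ this is an elliptic Cauchy matrix, decomposed in [FKR]. Building biorthogonal functions from interpolation functions follows Rains's treatment of type II [R1].

Let $I(a,b)$ be the integral of (4) against Haar measure. The type I beta integrals were conjectured by Spiridonov ($A_n$) and by van Diejen and Spiridonov ($C_n$), and proved by Rains [R2]; see also [RW, §1.2]. They state that, for parameters in the unit disc with product $pq$,

$$I(a,b)=\mathrm{const}(n,p,q)\;J(a)\,J(b)\prod_{r,s}\Gamma(a_rb_s).\tag{10}$$

Here the indices run over $\{0,\dots,n,*\}$, and
$$J(b)=\prod_r\Gamma\Big(\prod_{s\ne r}b_s\Big)\ \text{ in type }A_n,\qquad J(b)=\prod_{r<s}\Gamma(b_rb_s)\ \text{ in type }C_n.$$

Keep $a_*,b_*$ fixed, and replace the other parameters by $x$ and $y$. This preserves the product $pq$. The only factor of (10) that involves both $x$ and $y$ is $\prod_{i,j=0}^n\Gamma(x_iy_j)$. Hence, in both types,

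$$\frac{I(x,y)\,I(a,b)}{I(x,b)\,I(a,y)}=\Pi(x,y).\tag{11}$$

**Part 1.** Multiplying (4) by $g_\nu\tilde g_\mu$ replaces $(a,b)$ by $(a\langle\mu\rangle,b\langle\nu\rangle)$. These parameters still lie in the unit disc. By (11) and (9),

$$\frac{\langle g_\nu\tilde g_\mu\rangle_{a,b}}{\langle g_\nu\rangle_{a,b}\,\langle\tilde g_\mu\rangle_{a,b}}=G_\nu(a\langle\mu\rangle)=\sum_\lambda U_{\nu\lambda}\,\Delta_\lambda\,\tilde U_{\mu\lambda}.$$

Apply $U^{-1}$ in the index $\nu$ and $\tilde U^{-1}$ in the index $\mu$.

**Part 2.** The $g_\nu$, and hence the $R_\lambda$, lie in the stated space. By part 1 the $R_\lambda$ are linearly independent. The space has dimension $\binom{N+n}n$ by the argument of Section 5. In type $C_n$ the quotient is $\operatorname{Sym}^n\mathbb P^1=\mathbb P^n$, and the divisors $\prod_\zeta\theta(c\zeta)=0$ are again hyperplanes.

**Part 3.** By (11), $\langle g_\nu\rangle_{x,b}/\langle g_\nu\rangle_{a,b}=G_\nu(x)$. Apply $U^{-1}$ and use (9).

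**Part 4.** In the chain sum for $E_\lambda(x|a,b)$, the partition $\lambda^j$ has at most $n-j$ parts, and $B(u,0;v,0)=1$. So $E_\lambda(x|a,b)$ depends only on $a_0,\dots,a_n$ and $b_0,\dots,b_{n-1}$. It is therefore regular at $a=a^\sharp$. For the same reason, $U$ does not depend on $a_n$.

At $a=a^\sharp$ we have $\alpha_{n+1}=1$. This makes no denominator of $\Delta_\lambda$ or $G_\nu$ vanish. Thus (9) gives

$$\Delta_\lambda(a^\sharp,b)\,E_\lambda(x|a^\sharp,b)=\sum_\kappa(U^{-1})_{\lambda\kappa}\,G_\kappa(x|a^\sharp,b).$$

The point $x=1/b\langle\nu\rangle$ satisfies the product constraint for $a^\sharp$. Up to a constant,

$$G_\kappa/G_\nu=\prod_{i,j=0}^n\big(x_ib_jq^{k_j(\nu)}\big)_{k_j(\kappa)-k_j(\nu)},$$

and every factor is finite at that point. If $\kappa\ne\nu$, then $k_j(\kappa)>k_j(\nu)$ for some $j$, because both vectors sum to zero. The factor with $i=j$ then contains $\theta(1)=0$. Hence $G_\kappa/G_\nu\to\delta_{\kappa\nu}$, which proves the formula. ∎

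## 8. The earlier theorems as limits

Let $p\to0$ with $a_0$ and $b_0$ proportional to $p^{1/4}$. If $w$ is proportional to $p^t$ with $0<t<1$, then $\theta(w)\to1$, $\Gamma(w)\to1$ and $[1/w]\sim-w^{-1/2}$. For fixed $w$, we have $\Gamma(w)\to1/(w;q)_\infty$.

All bases are of order $p^{-1/2}$, so

$$S(u,m)\to q^m,\qquad B(u,m;v,r)\to\Big(\frac u{qv}\Big)^r\,\frac{(u/v;q)_{m-r}}{(q;q)_{m-r}}.$$

Put $h_\lambda(a,b)=(qb_0/a_0)^{\lambda_1/2}\prod_{r\ge1}(q/a_r)^{\lambda_{r+1}}$. Substituting into the definitions gives

$$\frac{\Delta_\lambda(a,b)}{h_\lambda(a,b)\,h_\lambda(b,a)}\to\frac1{\psi_\lambda(a,b)},\qquad h_\lambda(b,a)\,h_\mu(a^x,b)\,E_{\lambda/\mu}(x|a,b)\to\psi_\lambda(a,b)\,\mathbb F_{\lambda/\mu}(x|a,b).\tag{12}$$

**Cauchy identities.** The factors $h$ cancel from Theorem 1. In the limit it becomes

$$\sum_\lambda\psi_\lambda(a,b)\,\mathbb F_{\lambda/\mu}(x|a,b)\,\mathbb F_{\lambda/\nu}(y|b,a)=\Pi_0\sum_\kappa\frac{\psi_\mu(a^x,b)\,\psi_\nu(a,b^y)}{\psi_\kappa(a^x,b^y)}\,\mathbb F_{\nu/\kappa}(x|a,b^y)\,\mathbb F_{\mu/\kappa}(y|b,a^x),$$

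where $\Pi_0$ is the right side of (1). So far this holds for $y_j=b_jq^{d_j}$.

For $|x|\le\rho<1$ we have $|x^k(a_r/x;q)_k|=O(\rho^k)$. The remaining factors are bounded, the length of $\lambda$ is bounded, and the number of chains grows polynomially in $|\lambda|$. So both sides are holomorphic for $|x_i|,|y_j|<1$. The points $b_jq^d$ accumulate at $0$, so the identity holds throughout the polydisc.

Taking $\mu=\nu=\varnothing$ gives (1). Letting all $a_r,b_r\to-s$ gives the skew Cauchy identity [BW, Theorem 7.1].

**Orthogonality.** In type $A_n$, let $a_*$ and $b_*$ also be proportional to $p^{1/4}$. Then (4) tends uniformly to Mucciconi's weight

$$\prod_{i\ne j}(z_i/z_j;q)_\infty\Big/\prod_{i=0}^n\prod_{r=1}^n(b_rz_i;q)_\infty(a_r/z_i;q)_\infty.$$

Moreover,

$$\frac{g_\nu(z)}{\langle g_\nu\rangle_{a,b}}\to\prod_{r=1}^n\frac{\prod_{i=0}^n(b_rz_i;q)_{k_r(\nu)}}{\prod_{s=1}^n(a_sb_r;q)_{k_r(\nu)}}.$$

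By the Cauchy identity in [M, §2.2], this product equals $\sum_\lambda\psi_\lambda\,\mathbb F_\lambda(b\langle\nu\rangle|b,a)\,f_\lambda(z|a,b)$, where $f_\lambda$ is Mucciconi's polynomial in $n+1$ variables. By (12) and triangularity, $R_\lambda/h_\lambda(a,b)\to f_\lambda$. Part 1 of Theorem 4 therefore becomes

$$\big\langle f_\lambda(z|a,b)\,f_\mu(z^{-1}|b,a)\big\rangle=\delta_{\lambda\mu}/\psi_\lambda,\qquad\lambda,\mu\in\mathcal P_n,$$

on the subtorus $z_0\cdots z_n=1$.

To pass to the full torus, rescale $(z,a,b)\mapsto(tz,ta,b/t)$, use the shift property $f_{\lambda+(1^{n+1})}=z_0\cdots z_nf_\lambda$ from [M], and average over $|t|=1$. This gives the orthogonality theorem of [M], with the measure normalized to have mass one.
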